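\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\hh}{\mathbf{h}}

\title[The iterated sum-product exponent]{The iterated sum-product exponent of the integers is linear or at most logarithmic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b(k)$ be the largest exponent such that every finite set $A\subset\Z$ has at least $|A|^{b(k)-o(1)}$ $k$-fold sums or $k$-fold products. Erd\H{o}s and Szemer\'edi conjectured that $b(k)=k$, and P\'alv\"olgyi and Zhelezov proved that $b(k)\gg\log k/\log\log k$. We prove a gap theorem: either $b(k)\ll\log k$, or $b(k)\ge k/5$ for every $k$. Hence any lower bound that beats $\log k$ by an unbounded factor gives the conjectured order of growth.

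The method also gives an inverse theorem for Chang's inequality. The $\Lambda(q)$ constant of a set composed of $s$ primes is attained, up to a factor $e^{\epsilon s}$, on a set of divisors of some $N$ that meets boundedly many classes modulo each prime power in $N$.
\end{abstract}

\maketitle

\section*{Notation and preliminaries}

We write $kA$ and $A^{(k)}$ for the sets of $k$-fold sums and $k$-fold products of $A$, and $v_p$ for the $p$-adic valuation. For a set of primes $S$, let $\langle S\rangle$ be the set of positive integers with all prime factors in $S$. Logarithms are natural. The symbols $\ll$, $\gg$ and $O(\cdot)$ have their usual meaning.

As in \cite{PZ}, for finite $A\subset\Z$ put
$$
\lambda_k(A):=\max\Big\|\sum_{a\in A}f(a)e^{2\pi iax}\Big\|_{L_{2k}([0,1])}^2,
$$
the maximum being over $f\ge0$ with $\|f\|_2=1$. By Cauchy--Schwarz,
\begin{equation}\label{eq:lambda}
\lambda_k(A)\le|A|\qquad\text{and}\qquad|kA|\ge\big(|A|/\lambda_k(A)\big)^k .
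\end{equation}

All random variables take finitely many values. Entropy and mutual information are denoted by $H$ and $I$. For independent $X,Y$ in an abelian group, the \emph{deficiency} and the \emph{Ruzsa distance} are
\begin{align*}
\Delta(X,Y)&:=H(X)+H(Y)-H(X+Y)=H(X\mid X+Y),\\
d[X;Y]&:=H(X-Y)-\tfrac12H(X)-\tfrac12H(Y).
\end{align*}
If $X$ and $Y$ are not independent, $d[X;Y]$ refers to independent copies.

\section{Introduction}

\subsection{Iterated sums and products}

Define
$$
b(k):=\liminf_{A\subset\Z,\ |A|\to\infty}\frac{\log\max\{|kA|,|A^{(k)}|\}}{\log|A|}.
$$
Clearly $b$ is nondecreasing and $1\le b(k)\le k$. The conjecture of Erd\H{o}s and Szemer\'edi \cite{ES} is that $b(k)=k$. Bourgain and Chang \cite{BC} showed that $b(k)\to\infty$. P\'alv\"olgyi and Zhelezov \cite{PZ} then used their query complexity form of the polynomial Freiman--Ruzsa (PFR) conjecture to obtain
\begin{equation}\label{eq:PZ}
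b(k)\gg\frac{\log k}{\log\log k}.
\end{equation}
The matching example in \cite{PZ} has size bounded in terms of $k$, so it does not restrict $b(k)$. For real sets, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} have found arbitrarily large examples with exponent $O(\log k/\log\log k)$. They use number fields of growing degree, and for integers the order of $b(k)$ is unknown.

Our main result excludes every order of growth strictly between $\log k$ and $k$.

\begin{Theorem}[Gap theorem]\label{thm:gap}
Exactly one of the following holds.
\begin{enumerate}
\item[(i)] There is a constant $C$ such that $b(k)\le C\log k$ for all $k\ge2$.
\item[(ii)] One has $b(k)\ge k/5$ for all $k\ge2$.
\end{enumerate}
\end{Theorem}

Thus a bound as weak as $b(k)\ge\log k\cdot\log\log\log k$, for infinitely many $k$, would prove the Erd\H{o}s--Szemer\'edi conjecture up to a factor $5$ in the exponent. In the other direction, a single $k$ with $b(k)<k/5$ would make \eqref{eq:PZ} sharp for arbitrarily large integer sets, up to the factor $\log\log k$.

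\begin{Remark}
We have not been able to decide between (i) and (ii). In particular, this paper proves no new unconditional lower bound for $b(k)$.
\end{Remark}

\subsection{Few primes, many sums}

The arguments of \cite{BC} and \cite{PZ} rest on Chang's inequality \cite{Chang}, which gives
\begin{equation}\label{eq:chang_s}
\lambda_k(A)\le\binom{2k}{2}^{|S|}\qquad\text{for }A\subset\langle S\rangle .
\end{equation}
A loss that is exponential in the number of primes also appears in work on integers with few prime factors \cite{HRSZ,ABP} and on the additive energy of smooth numbers \cite{HMS}. We describe the only way in which such a loss can really occur.

\begin{Definition}[Confined sets]
A set $D\subset\N$ is \emph{$L$-confined over $S$} if there is $N=\prod_{p\in S}p^{u_p}$ such that every element of $D$ divides $N$, and $D$ meets at most $L$ residue classes modulo each $p^{u_p}$.
\end{Definition}

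\begin{Theorem}[Inverse theorem for Chang's inequality]\label{thm:inverse}
For every $k\ge2$ and $\epsilon>0$ there is $L$ with the following property. Every finite nonempty $A\subset\langle S\rangle$ contains a dilate of a set $D$ which is $L$-confined over $S$ and satisfies
$$
\lambda_k(A)\le L\,e^{\epsilon|S|}\,\lambda_k(D).
$$
\end{Theorem}

It follows that in case (ii) the exact conjectured exponent holds for sets composed of logarithmically many primes.

\begin{Corollary}[Few primes, many sums]\label{cor:few}
Suppose that $b(k)/\log k$ is unbounded. Then $\lambda_k(A)\ll_{k,\epsilon}e^{\epsilon|S|}$ for all $k\ge2$, $\epsilon>0$ and $A\subset\langle S\rangle$. In particular $|kA|\ge|A|^{k-o(1)}$ whenever $|S|=O(\log|A|)$.
\end{Corollary}

Both theorems come from studying a weight that is extremal for an $\ell^t\to L^q$ Fourier inequality with $t<2$. If such a weight gives noticeable mass to one coset of a subgroup, then nearly all of its mass lies on boundedly many cosets (Lemma~\ref{lm:tight}). A prime which often divides the elements of $A$ supplies such a coset. By alternating between additive and multiplicative subgroups, we confine $A$ modulo powers of its own prime divisors, high enough to tell different sums apart. The residues then serve as coordinates which take boundedly many values. A version of the weak PFR theorem shows that $O(\log|A|)$ of these coordinates suffice, and this gives polynomial growth in the number of summands.

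\section{Proof of Corollary~\ref{cor:few}}

We first deduce the corollary from Theorem~\ref{thm:inverse}.

\begin{Claim}[Confined sets grow polynomially]\label{cl:growth}
If $D$ is $L$-confined over a set of $s$ primes, then $|lD|\le l(l+1)^{Ls}$ and $|D^{(l)}|\le(l+1)^{Ls}$ for all $l$.
\end{Claim}
\begin{proof}
Modulo $p^{u_p}$, a sum of $l$ elements is determined by the number of summands in each of the $L$ classes. So $lD$ meets at most $(l+1)^{Ls}$ classes modulo $N$, and it lies in $[1,lN]$. Since $v_p\le u_p$ on $D$, the class of an element determines its valuation, and the same count applies to products.
\end{proof}

Suppose the bound on $\lambda_k$ fails for some $k$ and $\epsilon$. By \eqref{eq:chang_s}, there are then sets $A\subset\langle S\rangle$ with $s=|S|$ arbitrarily large and $\lambda_k(A)\ge e^{\epsilon s}$. Theorem~\ref{thm:inverse}, applied with $\epsilon/2$, gives $L$-confined sets with $|D|\ge\lambda_k(D)\ge e^{\epsilon s/3}$. By Claim~\ref{cl:growth}, $b(l)\le3L\epsilon^{-1}\log(l+1)$ for every $l$, contrary to the hypothesis. The statement about $|kA|$ follows from \eqref{eq:lambda}. \qed

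\section{Background on valuations, unit equations and entropy}

We use four known results. The first is Proposition~6 of \cite{Chang}; a proof is also given in \cite{PZ}.

\begin{Proposition}[Chang]\label{prop:chang}
Let $p$ be prime. Let $F_j$ be trigonometric polynomials with nonnegative coefficients, such that every frequency $a$ of $F_j$ has $v_p(a)=j$. Then $\|\sum_jF_j\|_{2k}^2\le\binom{2k}{2}\sum_j\|F_j\|_{2k}^2$.
\end{Proposition}

\begin{Theorem}[Unit equations, \cite{ESS}]\label{thm:ESS}
Let $\Gamma\le(\mathbb{C}^\times)^m$ have rank $r$, and let $c_1,\dots,c_m\in\mathbb{C}^\times$. The equation $c_1x_1+\dots+c_mx_m=1$ has at most $\exp((6m)^{3m}(r+1))$ solutions $x\in\Gamma$ with no vanishing subsum.
\end{Theorem}

\begin{Theorem}[Entropic PFR, {\cite[Theorem 1.8]{GGMT}}]\label{thm:PFR}
For random variables $X,Y$ in $\F_2^D$ there is a subspace $V$ whose uniform distribution $U_V$ satisfies $d[X;U_V]\le11\,d[X;Y]$.
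\end{Theorem}

Since $2d[X;U_V]=2H(X\bmod V)+\log|V|-H(X)$ and $H(X)\le H(X\bmod V)+\log|V|$, this subspace satisfies
\begin{equation}\label{eq:PFR}
H(X\bmod V)\le22\,d[X;Y],\qquad\log|V|\le H(X)+22\,d[X;Y].
\end{equation}

\begin{Lemma}[Entropic Balog--Szemer\'edi--Gowers, {\cite[Lemma A.2]{GGMT}}]\label{lm:BSG}
If $T_1+T_2=T_3$, then
$$
\sum_z\mathbb{P}(T_3=z)\,d\big[(T_1\mid T_3=z);(T_2\mid T_3=z)\big]\le\sum_{i<j}I(T_i;T_j).
$$
\end{Lemma}

In \cite{GGMT} the right side is written as $3I(T_1;T_2)+2H(T_3)-H(T_1)-H(T_2)$. The two forms agree because any two of the $T_i$ determine the third.

\section{Extremal weights}\label{sec:extremal}

Let $q=2k\ge4$ and $1<t\le2$. For a finite nonempty subset $A$ of a discrete abelian group $G$, put
$$
M_{t,q}(A):=\max\big\{\|\widehat f\|_q:\ f\ge0,\ \operatorname{supp}f\subset A,\ \|f\|_t=1\big\},
$$
where the dual group carries its Haar probability measure. For $G=\Z$ we have $M_{2,q}^2=\lambda_k$. Testing with a constant function, and using $\|\widehat f\|_q\le\|f\|_1$, gives
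\begin{equation}\label{eq:Mbounds}
|A|^{1-1/t}|kA|^{-1/q}\le M_{t,q}(A)\le|A|^{1-1/t}.
\end{equation}

For the rest of this section let $t<2$, and let $f$ attain the maximum $M=M_{t,q}(A)$. We call the probability measure $\mu=f^t$ an \emph{extremal measure}. For $E\subset A$ write $F_E=\widehat{f1_E}/M$. Then
\begin{equation}\label{eq:restrict}
\|F_A\|_q=1,\qquad\|F_E\|_q\le\mu(E)^{1/t}.
\end{equation}
Applying this to $A\setminus E$ shows that
\begin{equation}\label{eq:half}
\mu(E)\ge\tfrac12\quad\Longrightarrow\quad\|F_E\|_q\ge\tfrac14\quad\Longrightarrow\quad M_{t,q}(E)\ge M/4 .
\end{equation}

The next lemma is the main tool. Its proof splits the extremizer at a gap in scales, as in the concentration-compactness method \cite{Lions}.

\begin{Lemma}[One heavy coset forces few cosets]\label{lm:tight}
For $0<\eta<1$ there is $L=L(q,t,\eta)$ such that the following holds for every subgroup $K\le G$. If some coset of $K$ has $\mu$-mass at least $\eta$, then there are at most $L$ cosets of $K$ with total mass at least $1-\eta$.
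\end{Lemma}
\begin{proof}
Choose $\theta,\rho\in(0,1)$ with $q\theta^{1/2}\le\eta^2/2$ and $2^q\rho^{1/q}\le\eta^2/2$. Let $m=\lceil1/\theta\rceil$, and choose $\eta=y_0>y_1>\dots>y_m>0$ with
$$
y_i^{2-q}\,y_{i+1}^{2/t-1}\le\rho .
$$
This is possible because $t<2$. Put $L=1/y_m$. It suffices to show that the cosets of mass less than $y_m$ have total mass at most $\eta$, so suppose they do not.

For some $i<m$, the cosets with mass in $[y_{i+1},y_i)$ have total mass at most $\theta$. Let $B$ be the part of $A$ in cosets of mass at least $y_i$, and $C$ the part in cosets of mass less than $y_{i+1}$. Then $\mu(B),\mu(C)\ge\eta$. By \eqref{eq:restrict},
\begin{equation}\label{eq:lower}
\|F_B+F_C\|_q^q\ge(1-\theta^{1/2})^q\ge1-\eta^2/2 .
\end{equation}

Write $F_x$ for $F_{A\cap x}$ when $x$ is a coset, and let $\Phi=\sum|F_x|$, summed over the cosets that make up $B$. Then $|F_B|\le\Phi$ and $\|\Phi\|_q\le1/y_i$. Translation by an element of the annihilator $K^\perp$ multiplies each $F_x$ by the value of a character of $K^\perp$, and distinct cosets give distinct characters. So $\Phi$ is $K^\perp$-invariant, and the average of $|F_C|^2$ over $K^\perp$ is $\sum|F_x|^2$, summed over the cosets that make up $C$. With the sums below taken over these latter cosets, H\"older's inequality gives
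$$
\int|F_B|^{q-2}|F_C|^2\le\sum_x\int\Phi^{q-2}|F_x|^2\le y_i^{2-q}\sum_x\mu(x)^{2/t}\le\rho .
$$
The integrals $J_j=\int|F_B|^{q-j}|F_C|^j$ are log-convex in $j$, with $J_0,J_q\le1$ and $J_2\le\rho$. Hence $J_j\le\rho^{1/q}$ for $0<j<q$. Since $q/t\ge2$, the binomial theorem yields
$$
\|F_B+F_C\|_q^q\le\mu(B)^2+\mu(C)^2+2^q\rho^{1/q}\le1-2\eta^2+\eta^2/2 .
$$
This contradicts \eqref{eq:lower}.
\end{proof}

\begin{Lemma}[Rare events cannot come in pairs]\label{lm:pair}
Let $t=3/2$ and $E,E'\subset A$. Suppose that every solution in $A$ of
$$
x_1+\dots+x_k=x_{k+1}+\dots+x_q
$$
with $x_1\in E$ has $x_j\in E'$ for some $j\ne1$. Then $\mu(E)\le q^3\mu(E')^2$.
\end{Lemma}
\begin{proof}
Give each solution the probability $M^{-q}\prod_if(x_i)$. By symmetry all the $x_i$ have the same law. Put $g=f(1+z1_E)$. The function $z\mapsto\|\widehat g\|_q^q-M^q\|g\|_t^q$ has a local maximum at $z=0$, and differentiating there gives $\mathbb{P}(x_1\in E)=\mu(E)$. By H\"older's inequality and \eqref{eq:restrict},
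$$
\mathbb{P}(x_1\in E,\ x_j\in E')\le\|F_E\|_q\|F_{E'}\|_q\le\big(\mu(E)\mu(E')\big)^{2/3}.
$$
Summing over $j$ gives $\mu(E)\le q(\mu(E)\mu(E'))^{2/3}$, as required.
\end{proof}

\section{Proof of Theorem~\ref{thm:inverse}}

In this section $G=\Z$. The following proposition does not assume $A\subset\langle S\rangle$, and it will be used again for Theorem~\ref{thm:gap}.

\begin{Proposition}[Confinement at prescribed primes]\label{prop:confine}
For even $q\ge4$, $1<t<2$ and $\epsilon>0$ there is $L$ with the following property. Let $A\subset\N$ be finite and nonempty, and let $S$ be a set of $s$ primes. Then there is $A'\subset A$ with
$$
M_{t,q}(A')\ge\tfrac14e^{-\epsilon s}M_{t,q}(A)
$$
such that each $p\in S$ satisfies one of the following:
\begin{enumerate}
\item $v_p$ is constant on $A'$;
\item for some $u_p$, we have $v_p\le u_p$ on $A'$, and $A'$ meets at most $L$ classes modulo $p^{u_p}$.
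\end{enumerate}
In particular $v_p$ takes at most $L$ values on $A'$.
\end{Proposition}
\begin{proof}
Choose $\eta=\eta(q,\epsilon)>0$ so small that $\binom q2^{4\eta}\le e^\epsilon$, and that an $s$-element set always has at most $e^{\epsilon s/2}$ subsets of size at most $4\eta s$. Let $\mu$ be an extremal measure on $A$. For $p\in S$ let $u_p$ be the largest integer with $\mu(v_p\ge u_p)\ge\eta$. The zero class modulo $p^{u_p}$ has mass at least $\eta$. So Lemma~\ref{lm:tight} gives a list of at most $L$ classes modulo $p^{u_p}$ with total mass at least $1-\eta$.

Call $p$ \emph{bad} for $a$ if $v_p(a)>u_p$ or if the class of $a$ is not on the list. This has probability at most $2\eta$, so the elements with at most $4\eta s$ bad primes have mass at least $1/2$. By \eqref{eq:half} and the triangle inequality, there is $T\subset S$ with $|T|\le4\eta s$ such that the set $E$ of elements whose bad primes are exactly $T$ satisfies $\|F_E\|_q\ge\frac14e^{-\epsilon s/2}$.

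Split $E$ into sets $E_w$ according to the valuations at the primes of $T$. Applying Proposition~\ref{prop:chang} once for each of these primes gives
$$
\|F_E\|_q^2\le e^{\epsilon s}\sum_w\|F_{E_w}\|_q^2\le e^{\epsilon s}\max_w\frac{M_{t,q}(E_w)^2}{M_{t,q}(A)^2}\sum_w\mu(E_w)^{2/t}.
$$
The last sum is at most $1$, so one of the $E_w$ can be taken as $A'$.
\end{proof}

To pass from $t=2$ to $t<2$ we need to bound the size of $A$. This is a standard use of unit equations; compare \cite{ABP}.

\begin{Lemma}\label{lm:small}
Let $A\subset\langle S\rangle$ be finite and nonempty, with $|S|=s\ge1$. There is $A_0\subset A$ with $|A_0|\le e^{O_q(s)}$ and $M_{2,q}(A)\le(q+1)M_{2,q}(A_0)$.
\end{Lemma}
\begin{proof}
Fix signs and $3\le j\le q$. By Theorem~\ref{thm:ESS}, the solutions in $\langle S\rangle$ of $\pm x_1\pm\dots\pm x_j=0$ with no vanishing proper subsum fall into at most $W=e^{O_q(s)}$ classes of proportional tuples.

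Let $g\ge0$ be supported on $A$, with $\|g\|_2\le1$ and $\|g\|_\infty\le1/W$. By H\"older's inequality, the sum of $g(x_1)\cdots g(x_j)$ over these solutions is at most $W\|g\|_j^j\le1$. For $j=2$ the corresponding sum is at most $\|g\|_2^2\le1$. Every $q$-term relation splits into minimal vanishing subsums, and there are at most $q^q$ partitions of the indices. Hence $\|\widehat g\|_q\le q$.

Now let $f$ attain $M_{2,q}(A)$ and take $A_0=\{f>1/W\}$, or any singleton in $A$ if this set is empty. Then $|A_0|\le W^2$ and $M_{2,q}(A)\le q+M_{2,q}(A_0)$. Since $M_{2,q}(A_0)\ge1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
We may assume $s=|S|\ge1$. Take $A_0$ from Lemma~\ref{lm:small}. Choose $t=t(k,\epsilon)<2$ such that $|A_0|^{1/t-1/2}\le e^{\epsilon s/4}$. Then $M_{2,q}(A_0)\le e^{\epsilon s/4}M_{t,q}(A_0)$. Apply Proposition~\ref{prop:confine} to $A_0$ with $\epsilon/4$ in place of $\epsilon$. Since $M_{t,q}\le M_{2,q}$, the resulting set satisfies
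$$
\lambda_k(A)\le16(q+1)^2e^{\epsilon s}\lambda_k(A').
$$
Divide $A'$ by the common powers of those primes whose valuation is constant on $A'$. This does not change $\lambda_k$, and the result is $L$-confined over $S$. It remains to increase $L$ to at least $16(q+1)^2$.
\end{proof}

\section{Weak PFR for sets with large doubling}

The weak PFR theorem of \cite{GGMT} loses a fixed power of the doubling constant, which is too much for our purpose. We need the following version, in which the size of the subset is almost optimal and the dimension bound has an unspecified constant.

\begin{Proposition}\label{prop:flat}
For every $k\ge2$ and $\epsilon>0$ there is $C$ with the following property. If $B\subset\Q^D$ is nonempty, $|B|\le n$ and $|kB|\le K^k$, then some affine subspace of dimension at most $C\log n$ contains at least $n^{-\epsilon}|B|/K$ points of $B$.
\end{Proposition}

We deduce it from a statement in characteristic $2$. To our knowledge a result of this kind is due to A.~Cohen \cite{Cohen}, and we claim no novelty for it. We give a full proof, built from the fibring identity and the endgame of \cite{GGMT}. The passage to characteristic $0$ follows Green, Manners and Tao \cite{GMT}.

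\begin{Lemma}\label{lm:F2}
For every $\epsilon>0$ there is $L$ with the following property. For independent $X,Y$ in $\F_2^D$ there is a subspace $V$ with $\dim V\le L(H(X)+H(Y))$ whose quotient map $\pi$ satisfies
$$
\Delta(\pi X,\pi Y)\le\epsilon\big(H(\pi X)+H(\pi Y)\big).
$$
\end{Lemma}
\begin{proof}
Put $s=H(X)+H(Y)$. It is enough to obtain the weaker conclusion $\Delta(\pi X,\pi Y)\le\epsilon s$. Indeed, if $H(\pi X)+H(\pi Y)\ge s/2$, this gives the lemma with $2\epsilon$. Otherwise $V\neq0$ and we repeat in the quotient. The process stops, and the dimensions used add up to at most $2Ls$.

So suppose there are pairs $(X_n,Y_n)$, of total entropy $s_n>0$, whose deficiency exceeds $\epsilon s_n$ modulo every subspace of dimension at most $ns_n$.

\emph{A limiting entropy.} A \emph{form} is a sum of finitely many independent copies of $X_n$ and $Y_n$, with the same pattern for all $n$. Call a sequence of subspaces $(V_n)$ \emph{admissible} if $\dim V_n=O(s_n)$. Fix a nonprincipal ultrafilter $\mathcal U$. For a finite tuple $W$ of forms put
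$$
\hh(W):=\inf_{(V_n)\text{ admissible}}\ \lim_{\mathcal U}\frac{H(W\bmod V_n)}{s_n}.
$$
The sum of two admissible sequences is admissible, and enlarging $V_n$ cannot increase entropy. So any finitely many values of $\hh$ are approximated by a single sequence. Therefore $\hh$ obeys the linear identities and inequalities of entropy.

A \emph{conditional form} is an expression $U=(\ell\mid W)$, with $\hh(U)=\hh(\ell,W)-\hh(W)$. Two conditional forms are always placed on disjoint sets of copies, and we write $U+U'=(\ell+\ell'\mid W,W')$ and $(U\mid U+U')=(\ell\mid\ell+\ell',W,W')$. Define $\Delta(U,U')$ using $\hh$. Let $\kappa$ be the supremum of $\Delta(U,U')/(\hh(U)+\hh(U'))$ over pairs with nonzero denominator. Then $\epsilon\le\kappa\le1/2$, and
$$
\mathcal D(U,U'):=\kappa\big(\hh(U)+\hh(U')\big)-\Delta(U,U')\ge0
$$
for all pairs.

\emph{Sums and fibres.} Given $U,U'$, put $Z=U+U'$, $P=(U\mid U+U')$ and $P'=(U'\mid U+U')$. Take copies $U_1,U_2,U_1',U_2'$. Let $\iota\ge0$ be the $\hh$-mutual information of $U_1+U_1'$ and $U_1+U_2'$, given the sum of all four and all the conditioning tuples. Knowing the total and $U_1+U_2'$ is the same as knowing $U_1+U_2'$ and $U_2+U_1'$. Hence $\hh(P+P')=\Delta(Z,Z)-\iota$. Since $\hh(P)=\hh(P')=\Delta(U,U')$, we obtain
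\begin{equation}\label{eq:fibring}
\mathcal D(Z,Z)+\mathcal D(P,P')+\iota=2\mathcal D(U,U').
\end{equation}

Put $\delta=\kappa^2/600$. Choose a pair with $\sigma:=\hh(U)+\hh(U')>0$ and $\mathcal D(U,U')\le\delta\sigma$. Take copies $Z_1,\dots,Z_4$ of $Z=U+U'$, and let $\Omega$ consist of their sum and their conditioning tuples. Put
$$
T_1=Z_1+Z_2,\qquad T_2=Z_1+Z_3,\qquad T_3=Z_2+Z_3,\qquad T=(T_1\mid\Omega).
$$
In characteristic $2$ we have $T_1+T_2=T_3$. Apply \eqref{eq:fibring} in turn to $(U,U')$, $(Z,Z)$ and $(Z+Z,Z+Z)$. By symmetry, any two of the $T_i$ have $\hh$-mutual information at most $4\delta\sigma$ given $\Omega$. Also $\mathcal D(Z+Z,Z+Z)\le4\delta\sigma$ and $\mathcal D(T,T)\le8\delta\sigma$. Since $\sigma/2\le\hh(Z+Z)\le2\sigma$ and $\hh(T)=\Delta(Z+Z,Z+Z)$, it follows that
$$
(\kappa-4\delta)\sigma\le\hh(T)\le2\sigma,\qquad\Delta(T,T)\ge\kappa^2\sigma .
$$

\emph{The contradiction.} Let $(T',\Omega')$ be an independent copy of $(T_1,\Omega)$. Choose an admissible sequence that approximates, to within $\delta\sigma/100$, the value of $\hh$ on every tuple built from $T_1,T_2,T_3,T',T'+T_1,\Omega,\Omega'$. Work modulo $V_n$ and put $\tau=\sigma s_n$. For $\mathcal U$-most $n$,
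\begin{gather*}
\sum_{i<j}I(T_i;T_j\mid\Omega)\le13\delta\tau,\qquad H(T_1\mid\Omega)\le3\tau,\\
H(T'\mid T'+T_1,\Omega,\Omega')\ge(\kappa^2-\delta)\tau .
\end{gather*}
Let $\theta$ run over the values of $\Theta=(\Omega,T_3)$. By Lemma~\ref{lm:BSG} and \eqref{eq:PFR}, there are subspaces $V_\theta$ with
$$
\mathbb{E}_\theta\,H(T_1\bmod V_\theta\mid\Theta=\theta)\le286\,\delta\tau,\qquad\mathbb{E}_\theta\log|V_\theta|\le4\tau .
$$
We have $H(T'\mid T'+T_1,\Omega,\Omega')=H(T'\mid\Omega')+H(T_1\mid\Omega)-H(T'+T_1\mid\Omega,\Omega')$. So replacing $\Omega$ by $\Theta$ lowers this quantity by at most $I(T_1;T_3\mid\Omega)\le13\delta\tau$. Further, $T'+T_1$ and $T_1\bmod V_\theta$ determine $T'\bmod V_\theta$. Hence
$$
\mathbb{E}_\theta\,H(T'\mid T'\bmod V_\theta,\ \Omega')\ge(\kappa^2-300\,\delta)\tau=\kappa^2\tau/2 .
$$
Each term is at most $3\tau$, and $\log|V_\theta|>48\tau/\kappa^2$ has probability at most $\kappa^2/12$. So some subspace $V'$ with $\log|V'|\le48\tau/\kappa^2$ has $H(T'\mid T'\bmod V',\Omega')\ge\kappa^2\tau/4$.

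Enlarging $V_n$ by $V'$ keeps the sequence admissible, and lowers the entropy of $(T',\Omega')$ by at least $\kappa^2\tau/4$. The limit then falls below the infimum $\hh(T',\Omega')$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
Take $L$ from Lemma~\ref{lm:F2} for $\epsilon/k$. Let $m$ be the largest number of points of $B$ in an affine subspace of dimension at most $Lk\log n$. We claim that
\begin{equation}\label{eq:descent}
\Delta(X,Y)\le\frac\epsilon k\big(H(X)+H(Y)\big)+\log m
\end{equation}
whenever $X,Y$ are independent, $X$ is supported in $B$, and $Y$ takes at most $n^{k-1}$ values.

We use induction on the size of the support of $X$. Let $\Lambda$ be the group generated by the differences of points of this support. If $\operatorname{rank}\Lambda\le Lk\log n$, then $\Delta(X,Y)\le H(X)\le\log m$, so suppose the rank is larger. The coset of $Y$ modulo $\Lambda$ is determined by $X+Y$, so we may condition on it. After translation, $X$ and $Y$ take values in $\Lambda$.

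Apply Lemma~\ref{lm:F2} in $\Lambda/2\Lambda$. The subspace obtained is proper, so the resulting homomorphism $\pi$ on $\Lambda$ is not constant on the support of $X$. Now
$$
\Delta(X,Y)\le\Delta(\pi X,\pi Y)+H(X\mid X+Y,\pi X,\pi Y).
$$
Bound the first term by Lemma~\ref{lm:F2} and the second by the induction hypothesis. The chain rule then gives \eqref{eq:descent}.

Finally, let $X$ be uniform on $B$. A sum of $k$ independent copies of $X$ has entropy at most $k\log K$. So for some $0\le j<k$, the sum $Y$ of $j$ further copies satisfies $H(X+Y)-H(Y)\le\log K$. That is, $\Delta(X,Y)\ge\log(|B|/K)$. By \eqref{eq:descent}, $m\ge n^{-\epsilon}|B|/K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}

The two alternatives are incompatible. Suppose that (ii) fails for some $k$. Then there are $c<1/5$ and arbitrarily large sets $A$ with
$$
|A|=n,\qquad|kA|\le n^{ck},\qquad|A^{(k)}|\le n^{ck}.
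$$
By keeping the elements of the more popular sign and increasing $c$ slightly, we may assume $A\subset\N$. Put $\delta=1-5c>0$ and $q=2k$.

For every large $l$ and all sufficiently large $n$, we will find a subset of a dilate of $A$ that has at least $n^{\delta/40}$ elements and at most $(l+1)^{O(\log n)}$ $l$-fold sums and products. The implied constant will not depend on $l$, so this proves (i).

\subsection{Valuations under an extremal measure}

Embed $A$ in $G=\Z\times\Q_{>0}^\times$ by $a\mapsto(a,a)$. Its $k$-fold sumset in $G$ has at most $n^{2ck}$ elements. By \eqref{eq:Mbounds}, $M_{3/2,q}(A)\ge n^{1/3-c}$. Let $\mu$ be an extremal measure. By \eqref{eq:half} and \eqref{eq:Mbounds},
\begin{equation}\label{eq:size}
\mu(E)\ge\tfrac12\quad\Longrightarrow\quad|E|\ge n^{1-3c}/64 .
\end{equation}
Replace $A$ by the support of $\mu$, and divide by its greatest common divisor. The $q$-term relations among the remaining elements are unchanged, so $\mu$ is still extremal. We keep the value of $n$.

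Put $\eta=1/(2q^3)$. From now on $p$ runs over the primes dividing some element of $A$.

\begin{Claim}\label{cl:val}
There are integers $e_p\ge1$ and a constant $C_1=C_1(k)$ such that
$$
\mu(v_p=0)\ge\eta,\qquad\mu(v_p\ge e_p)\ge\eta,\qquad\mathbb{E}_\mu v_p\le C_1e_p .
$$
\end{Claim}
\begin{proof}
An additive relation cannot have exactly one term prime to $p$. Lemma~\ref{lm:pair}, with $E=E'=\{v_p=0\}\neq\emptyset$, gives $\mu(v_p=0)\ge q^{-3}$.

Put $\psi(r)=\mu(v_p>r)$ for $r\ge0$. If one term of a multiplicative relation has $v_p>qr$, then some term on the other side has $v_p>r$. By Lemma~\ref{lm:pair}, $\psi(qr)\le q^3\psi(r)^2$. In particular $\psi(0)\ge q^{-3}$, as $\psi(0)>0$. Let $e_p$ be the least nonnegative integer with $\psi(e_p)\le\eta$. Then $e_p\ge1$ and $\mu(v_p\ge e_p)>\eta$. By iteration $\psi(q^je_p)\le2^{-2^j}$, so $\mathbb{E}_\mu v_p\le e_p\big(1+\sum_{j\ge0}q^{j+1}2^{-2^j}\big)$.
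\end{proof}

\begin{Claim}[Confinement to any depth]\label{cl:deep}
For every $j\ge1$ and $\theta>0$ there is $L=L(k,j,\theta)$ such that, for each $p$, at most $L$ classes modulo $p^{je_p}$ carry $\mu$-mass at least $1-\theta$.
\end{Claim}
\begin{proof}
By Lemma~\ref{lm:tight} for the subgroup $p^{je_p}\Z\times\Q_{>0}^\times$, it suffices to find one class of mass $\gg_{k,j}1$. For $j=1$ the zero class will do.

Assume the claim for $j$. Since $\mu(v_p=0)\ge\eta$, some class modulo $p^{je_p}$ that is prime to $p$ has mass $\gg_{k,j}1$. The elements of $A$ in this class lie in one coset of the multiplicative group
$$
U=\{w\in\Q_{>0}^\times:\ v_p(w-1)\ge je_p\}.
$$
By Lemma~\ref{lm:tight} for $\Z\times U$, there are $O_{k,j}(1)$ cosets of $U$ with total mass at least $1-\eta/2$. One of them meets $\{v_p\ge e_p\}$ in a set of mass $\gg_{k,j}1$. Any two elements $a,a'$ of this set satisfy
$$
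v_p(a-a')=v_p(a')+v_p(a/a'-1)\ge(j+1)e_p ,
$$
so they lie in one class modulo $p^{(j+1)e_p}$.
\end{proof}

Put
$$
h=\sum_pe_p\log p,\qquad A_1=\{a\in A:\ a\le e^{8C_1h}\},\qquad J=\lceil32C_1\rceil .
$$
By Claim~\ref{cl:val}, $\mathbb{E}_\mu\log a\le C_1h$, so $\mu(A_1)\ge7/8$. By \eqref{eq:size}, $|A_1|\to\infty$ as $n\to\infty$, and therefore $h\to\infty$.

\subsection{Residues as coordinates}

We fix the parameters in the following order. Those in (1)--(3) do not depend on $l$.
\begin{enumerate}
\item $C_2$ is the constant of Proposition~\ref{prop:flat} for $k$ and $\delta/8$.
\item $\theta_0\in(0,1/64)$ satisfies $(1-64\theta_0)^{C_2}\ge e^{-\delta/4}$, and $L_0=L(k,J,\theta_0)$ is given by Claim~\ref{cl:deep}.
\item $k'\ge2$ is an integer with $L_0C_2\log(k'+1)/(2k')\le\delta/48$.
\item $l\ge k'$ is arbitrary, and $m=\lceil20\,l\log n\rceil$.
\item $\theta_1=\theta_1(l,\delta)\in(0,1/64)$ is so small that $\{1,\dots,m\}$ has at most $n^{\delta/8}$ subsets of size at most $8\theta_1m$. Put $L_1=L(k,J,\theta_1)$.
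\end{enumerate}

Let $R$ be a set of at most $L_1$ classes modulo some $Q$. Let $G_R$ be the free abelian group on $R$, modulo all relations $x_1+\dots+x_k=x_{k+1}+\dots+x_q$ that hold modulo $Q$. Let $\phi:R\to G_R\otimes\Q$ be the natural map. Only finitely many presentations can occur. So there is $N_0=N_0(k,L_1)\ge1$ which annihilates the torsion subgroup of every such $G_R$. Since $G_R$ maps to $\Z/Q\Z$, for any number of terms $x_j\in R$ we have
\begin{equation}\label{eq:lift}
\sum\pm\phi(x_j)=0\quad\Longrightarrow\quad N_0\sum\pm x_j\equiv0\pmod Q .
\end{equation}
From now on $n$ is large in terms of $k$, $\delta$ and $l$.

\begin{Claim}[Few primes separate the sums]\label{cl:sep}
There are moduli $Q_1,\dots,Q_m$, each of the form $p^{Je_p}$, such that for every nonzero $w\in lA_1-lA_1$ there are at least $m/4$ indices $i$ with $Q_i\nmid N_0w$.
\end{Claim}
\begin{proof}
We have $|N_0w|\le N_0\,l\,e^{8C_1h}\le e^{Jh/2}$. Choose a prime $p$ with probability $e_p\log p/h$. Then $p^{Je_p}$ divides $N_0w$ with probability at most $1/2$. Make $m$ independent choices. By Hoeffding's inequality, the conclusion fails for a given $w$ with probability at most $e^{-m/8}<n^{-2l}$. There are at most $n^{2l}$ values of $w$.
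\end{proof}

For each $i$, Claim~\ref{cl:deep} gives two lists of classes modulo $Q_i$. The \emph{short list} has at most $L_0$ classes and mass at least $1-\theta_0$. The \emph{long list} has at most $L_1$ classes and mass at least $1-\theta_1$.

By Markov's inequality, the elements of $A_1$ that miss at most $8\theta_0m$ short lists and at most $8\theta_1m$ long lists have mass at least $5/8$. By \eqref{eq:size} and the choice of $\theta_1$, there is a set $B$ of such elements with
$$
|B|\ge n^{1-3c-\delta/8}/64,
$$
all of which miss exactly the same set $T$ of long lists. Note that $|T|\le m/8$.

For $i\notin T$, let $\phi_i$ be the map $\phi$ attached to the $i$th long list, viewed as a function on $B$. Define an injection of $B$ into a rational vector space by
$$
\Phi(a)=\big((\phi_i(a))_{i\notin T},\ (v_p(a))_p\big).
$$
A $k$-fold sum of values of $\Phi$ is determined by the sum and the product of the arguments. Hence $|k\Phi(B)|\le n^{2ck}$. Proposition~\ref{prop:flat}, with $K=n^{2c}$, gives $B_1\subset B$ with
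$$
|B_1|\ge n^{1-5c-\delta/4}/64\ge n^{\delta/2}
$$
such that $\Phi(B_1)$ lies in a translate of a subspace $W$ of dimension $r\le C_2\log n$.

\subsection{Concluding the proof}

The long lists depend on $l$. We now exchange them for the short ones.

\begin{Claim}[Few sums]\label{cl:sums}
There is $B_2\subset B_1$ with $|B_2|\ge n^{\delta/4}$ and $|jB_2|\le(j+1)^{L_0r}$ for all $j\le l$.
\end{Claim}
\begin{proof}
Start with $B'=B_1$ and an empty set of indices $\mathcal I$. Suppose that two $l$-tuples from $B'$ have different sums, but have the same sum of $\phi_i$-values for every $i\in\mathcal I$. By Claim~\ref{cl:sep} and \eqref{eq:lift}, their sums of $\phi_i$-values differ for at least $m/8$ indices $i\notin T$. Each element of $B'$ misses at most $8\theta_0m$ short lists. So for one of these indices, the short list is missed by at most $64\theta_0|B'|$ elements. Add that index to $\mathcal I$, delete those elements from $B'$, and repeat.

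The difference between the $\Phi$-sums of the two tuples lies in $W$. It vanishes in the blocks indexed by the old $\mathcal I$, but not in the new block. So each step lowers the dimension of the subspace of $W$ on which all blocks indexed by $\mathcal I$ vanish. The process therefore stops after at most $r$ steps, at a set $B_2$ with
$$
|B_2|\ge(1-64\theta_0)^r|B_1|\ge n^{\delta/4}.
$$
The sum of an $l$-tuple from $B_2$ is now determined by its sums of $\phi_i$-values for $i\in\mathcal I$. Padding with a fixed element shows that the same holds for $j$-tuples with $j\le l$. Finally, $|\mathcal I|\le r$, and each $\phi_i$ with $i\in\mathcal I$ takes at most $L_0$ values on $B_2$.
\end{proof}

It remains to deal with products. The valuation vectors of $B_2$ lie in an affine subspace of dimension at most $r$. So there is a set $S$ of at most $r$ primes such that every element of $B_2^{(l)}$ is determined by its valuations at $S$.

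Regard $B_2$ as a subset of $\Z$. By \eqref{eq:Mbounds}, Claim~\ref{cl:sums} and the choice of $k'$,
$$
M_{3/2,2k'}(B_2)\ge n^{\delta/12-\delta/48}=n^{\delta/16}.
$$
Apply Proposition~\ref{prop:confine} to $B_2$ and $S$, with exponents $3/2$ and $2k'$ and with $\epsilon=\delta/(32C_2)$. We obtain $B_3\subset B_2$ with
$$
|B_3|\ge M_{3/2,2k'}(B_3)\ge n^{\delta/32}/4\ge n^{\delta/40},
$$
on which each $v_p$ with $p\in S$ takes at most $L_2$ values. Here $L_2$ depends only on $k'$, $\delta$ and $C_2$. Therefore
$$
|lB_3|\le(l+1)^{L_0C_2\log n},\qquad|B_3^{(l)}|\le(l+1)^{L_2C_2\log n}.
$$
Letting $n\to\infty$ gives
$$
b(l)\le40\,\delta^{-1}C_2\max\{L_0,L_2\}\log(l+1)\qquad\text{for all }l\ge k'.
$$
The constant does not depend on $l$, and $b$ is nondecreasing. Hence (i) holds. \qed

\begin{thebibliography}{99}

\bibitem{ABP} R.~Agrawal, T.~F.~Bloom and G.~Petridis, \emph{More on the sum-product problem for integers with few prime factors}, arXiv:2512.04931.

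\bibitem{BSSZ} T.~F.~Bloom, W.~Sawin, C.~Schildkraut and D.~Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{BC} J.~Bourgain and M.-C.~Chang, \emph{On the size of $k$-fold sum and product sets of integers}, J. Amer. Math. Soc. \textbf{17} (2004), 473--497.

\bibitem{Chang} M.-C.~Chang, \emph{The Erd\H{o}s--Szemer\'edi problem on sum set and product set}, Ann. of Math. \textbf{157} (2003), 939--957.

\bibitem{Cohen} A.~Cohen, preprint on sets of moderate doubling in $\F_2^n$ (cited from memory; no result from it is assumed here).

\bibitem{ES} P.~Erd\H{o}s and E.~Szemer\'edi, \emph{On sums and products of integers}, Studies in Pure Mathematics, Birkh\"auser, 1983, 213--218.

\bibitem{ESS} J.-H.~Evertse, H.~P.~Schlickewei and W.~M.~Schmidt, \emph{Linear equations in variables which lie in a multiplicative group}, Ann. of Math. \textbf{155} (2002), 807--836.

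\bibitem{GGMT} W.~T.~Gowers, B.~Green, F.~Manners and T.~Tao, \emph{On a conjecture of Marton}, Ann. of Math. \textbf{201} (2025), 515--549.

\bibitem{GMT} B.~Green, F.~Manners and T.~Tao, \emph{Sumsets and entropy revisited}, Random Structures Algorithms \textbf{66} (2025).

\bibitem{HRSZ} B.~Hanson, M.~Rudnev, I.~D.~Shkredov and D.~Zhelezov, \emph{The sum-product problem for integers with few prime factors}, Compos. Math. \textbf{161} (2025), 427--446.

\bibitem{HMS} A.~J.~Harper, L.~Matthiesen and I.~E.~Shparlinski, \emph{Bounding the additive energy of smooth numbers}, arXiv:2612.05935.

\bibitem{Lions} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 1}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 109--145.

\bibitem{PZ} D.~P\'alv\"olgyi and D.~Zhelezov, \emph{Query complexity and the polynomial Freiman--Ruzsa conjecture}, Adv. Math. \textbf{392} (2021), 108043.

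\end{thebibliography}

\end{document}
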